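\documentclass[11pt,runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\def\X{\mathsf{X}}
\def\Ex{\mathbb{E}}
\def\T{\mathcal{T}}
\def\G{\mathcal{G}}

\begin{document}
\title{Lower Bounds for Rightmost Lempel-Ziv Parsing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In the rightmost Lempel-Ziv (LZ77) parsing, every phrase points to its most recent
earlier occurrence. For a string of length $n$ over an alphabet of size $\sigma$,
Belazzougui and Puglisi computed this parsing in $O(n(1+\kappa))$ time, where
$\kappa=\log\sigma/\sqrt{\log n}$, and asked whether linear time is possible.
We prove that every online algorithm needs $\Omega(n\kappa^{2/7}/\log\log n)$ time,
which is $\Omega(n\log^{1/7}n/\log\log n)$ for polynomial alphabets. The bound is
unconditional. It holds in the cell-probe model, with amortization and bounded-error
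randomization. Since LZ77 with arbitrary sources can be computed online in linear
expected time, the rightmost variant is provably harder. For offline algorithms we
give conditional evidence: any improvement of the exponent in $O(n\sqrt{\log n})$
would improve the best exponent known for a batched orthogonal range emptiness problem.
\end{abstract}

\section{Introduction}

A compressor based on the LZ77 parsing~\cite{ZL77} decides two things: where the
phrases end, and which earlier occurrence each phrase points to. The first task
takes linear time, even when the text arrives one symbol at a time. This paper is
about the cost of the second.

The parsing cuts a string from left to right. Each phrase is either a symbol not
seen before, or the longest prefix of the remaining text that also occurs starting
at an earlier position. Such a position is called a {\em source}. The string
$abcabdabe$, for example, is cut as $a|b|c|ab|d|ab|e$, and its sixth phrase has
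sources $1$ and $4$. The {\em rightmost} parsing always takes the largest source.
This minimizes the distances that have to be encoded, and can make the output
asymptotically smaller~\cite{FNV13}.

Belazzougui and Puglisi~\cite{BP16} computed the rightmost parsing in
$O(n(1+\kappa))$ time, where throughout
\[
\kappa=\log\sigma/\sqrt{\log n}.
\]
They asked whether $O(n)$ time is possible for all alphabets, and what can be
achieved online. To our knowledge, no superlinear lower bound was known in either
setting, even a conditional one.

\paragraph{Main results.}
\begin{enumerate}
\item Every online algorithm for the rightmost parsing takes
$\Omega(n\kappa^{2/7}/\log\log n)$ time in the cell-probe model, and hence on the
word RAM (Theorem~\ref{thm-online}). Linear time is therefore impossible online once
$\log\sigma=\omega(\sqrt{\log n}\,(\log\log n)^{7/2})$. Up to the $\log\log n$
factors, this is the point at which the offline bound of~\cite{BP16} stops being
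linear.

\item An offline algorithm with running time $O(n\log^\alpha n)$ would test
$N/2^{\sqrt{\log N}}$ boxes for emptiness against $N$ points in time
$O(N\log^{1/4+\alpha}N)$ in two dimensions, and $O(N\log^{1/2+\alpha}N)$ in three
(Theorem~\ref{thm-offline}). The best exponents we know for these problems are
$1/2$ and $1$. Any $\alpha<1/2$ would improve the second, and a linear-time parser
would halve both.
\end{enumerate}

The question of linear time thus has a negative answer for online algorithms. For
offline algorithms our answer is only conditional, and we do not claim that the
exponent $2/7$ is tight.

\paragraph{Roadmap.}
Section~\ref{sec-tools} fixes the model and Section~\ref{sec-related} discusses
earlier work. Section~\ref{sec-online} proves the online bound.
Section~\ref{sec-offline}, which does not depend on it, gives the offline
reductions. Section~\ref{sec-conclusion} lists open problems.

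\section{Tools}
\label{sec-tools}

Logarithms are binary. The input is a string $\X[1..n]$ over an alphabet of size
$\sigma\le n$. The {\em density} of a set $Q\subseteq\Sigma^j$ is $|Q|/|\Sigma|^j$.

\paragraph{Online parsers.}
A parser knows $n$ and $\sigma$ and receives the symbols of $\X$ in order, together
with their positions. It has $2^w$ memory cells of $w$ bits, where $w=O(\log n)$.
A {\em probe} reads one cell and may overwrite it. All other computation is free, as
is access to a random string fixed in advance. Only the memory is kept from one
symbol to the next. Whenever a phrase with a source ends at position $i-1$, the
parser must output its rightmost source while processing $\X[i]$, with probability
at least $2/3$.

The parser has {\em cost} $t\ge1$ if on every input it makes at most $tn$ probes in
expectation. A word RAM algorithm with expected time $tn$ gives a parser of cost
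$O(t)$. By taking the majority of $O(1)$ independent copies, we may assume that each
output is wrong with probability at most $1/200$.

\paragraph{A tail bound.}
We use the following standard form of the Chernoff bound.

\begin{lemma}
\label{lem-tail}
Let $H_1,H_2,\ldots$ be finitely many events adapted to a filtration, and let
$\pi_i$ be the conditional probability of $H_i$ given the past. For all $\mu,k>0$,
the probability that $\sum_i\pi_i\le\mu$ and at least $k$ of the events occur is at
most $(e\mu/k)^k$.
\end{lemma}
\begin{proof}
We may assume that $z=k/\mu>1$. The product
$\prod_i z^{\mathbf 1[H_i]}e^{-(z-1)\pi_i}$ has expectation at most $1$, and on the
event in question it is at least $z^ke^{-k}$. \qed
\end{proof}

\section{Related Work}
\label{sec-related}

If any source is acceptable, Ukkonen's suffix tree construction~\cite{U95} with
hashed edges gives an online parser with $O(n)$ expected time. For rightmost sources,
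Amir, Landau and Ukkonen~\cite{ALU02} and Larsson~\cite{L14} obtained $O(n\log n)$
time online. Sumiyoshi, Mieno and Inenaga~\cite{SMI24} reduced this to
$O(n\log n/\log\log n)$ for integer alphabets. They also showed that the subtree
minimum structure they use is optimal, but that bound concerns the tool and not the
parsing problem.

Offline, the bound of~\cite{BP16} improved on that of Ferragina, Nitto and
Venturini~\cite{FNV13}. Ellert, Fischer and Pedersen~\cite{EFP23} reached linear
time for the greedy LZ-End parsing and for several classes of LZ77 phrases, leaving
the general case open. Kempa and Kociumaka~\cite{KK25} related LZ77 and other
problems to dictionary matching on packed binary strings. Their results concern
running times below the length of the string, and so do not address the present
question.

The work closest to our online proof is on buffering in external-memory
dictionaries. Verbin and Zhang~\cite{VZ10}, and then Iacono and
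P\u{a}tra\c{s}cu~\cite{IP12}, showed that queries must be slow if an insertion makes
fewer than one probe on average. Our Lemma~\ref{lem-many} adapts their approach,
including the simulated {\em footprints} of~\cite{IP12}. Such an argument cannot
by itself go beyond a constant number of probes per insertion, because a hash table
achieves that. The new step is Lemma~\ref{lem-share}, which adds up these costs over
many time scales. It uses ideas from richness~\cite{MNSW98} and cell
sampling~\cite{PTW10,Lar12}. Classifying a probe by the time since the previous
probe to its cell is due to P\u{a}tra\c{s}cu and Demaine~\cite{PD06}.

\section{A Lower Bound for Online Parsing}
\label{sec-online}

In a random text over $2^s$ letters, a string of length $j$ recurs about every
$2^{js}$ positions. Phrases of different lengths therefore ask about different time
scales. A parser can serve one length with one hash table, at a constant cost per
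symbol. We first show that the parser must pay a comparable cost at a constant
fraction of all scales. Otherwise it would spend more probes on a phrase than the
length of the phrase pays for.

The difficulty is that a single probe can serve two scales. A parser may postpone
its writes to a large table, and then lay a small table over the cells that are
waiting to be written. To use the small table, however, it has to look up where
those cells are. We show that every way of sharing probes requires such lookups.
We then choose a range of scales in which lookups are rare.

\subsection{The hard text}

Write $L=\log n$ and $\lambda=\log\sigma$, and let $n$ be large. Suppose for a
contradiction that a parser has cost $t\le\gamma\kappa^{2/7}/\log L$. Put
\[
s=\lceil C_2\sqrt{tL\log L}\,\rceil,\qquad D=\lfloor L/s\rfloor,\qquad
q=\lceil C_1tD\rceil,\qquad K=\lceil C_3t\log L\rceil .
\]
Here $C_1,C_2,C_3$ and $1/\gamma$ are large constants, chosen in this order. The
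assumption on $t$ gives
\begin{equation}
\label{eq-assume}
K^3s/\lambda\le16\,C_3^3C_2\,\gamma^{7/2}.
\end{equation}
In particular $Ks=o(\lambda)$. Since $\kappa\le\sqrt L$, we also have
$t\log L\le L^{1/7}$ and $Kq\le L$.

Let $\Sigma$ be a set of $2^s$ {\em ordinary} symbols. Let $J$ be the set of
integers $j$ with $(j-1)s\ge L-\lambda/2$ and $js\le L-\lambda/4$, and let
$m=|J|=\Theta(\lambda/s)$. Every $j\in J$ is at most $D$.

The main part of the text consists of $R=\lfloor n/(10mD)\rfloor$ {\em rounds}. For
each $j\in J$ in turn, a round contains a {\em query piece} of length $j$ and a
{\em data piece} of length $2D$. All symbols of all pieces are independent and
uniform in $\Sigma$.

Fixed {\em markers} make the phrase boundaries fall where we want them. Let
$b=\lfloor\sqrt\sigma\rfloor$ and $d=\lceil L/\log b\rceil=o(D)$. Let $I_i$ consist
of the first $d$ base-$b$ digits of the fraction $i/n$, where each digit position has
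its own set of $b$ non-ordinary symbols. The $i$th piece is preceded by the marker
$I_iI_i$, and one further marker follows the last piece.

The text begins with a {\em preamble}. This lists all the markers, each followed by
a special symbol $\$$, and then all strings of $\Sigma^{\max J}$. The preamble has
length $o(n)$ and the rounds have total length at most $n/2$. We pad the end with
$\$$. In all we use $2^s+db+1\le\sigma$ symbols.

\begin{lemma}
\label{lem-phrase}
Whatever the contents of the pieces, every query piece $x$ starts a phrase. Let $f$
be the symbol after $x$. The phrase equals $x$ unless $x$ immediately precedes an
earlier marker of the main part that starts with $f$. There are at most
$\lceil n/b\rceil$ such markers.
\end{lemma}
\begin{proof}
Let $II$ be the marker before $x$. It is preceded by an ordinary symbol. No earlier
occurrence of $I$ is preceded or followed by an ordinary symbol. Hence the phrase
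containing the last symbol of the first $I$ starts inside that $I$. It reaches the
end of $II$, because $II$ occurs in the preamble, and it cannot go further. So $x$
starts a phrase. The string $x$ occurs in the preamble, and $xf$ can occur earlier
only in the way stated. Finally, at most $\lceil n/b\rceil$ fractions $i/n$ have a
given first digit. \qed
\end{proof}

\subsection{Epochs, footprints and special cells}

In each data piece, the $D$ positions with offsets $D,\ldots,2D-1$ are
{\em key positions}. The {\em epoch} $E(\tau,r)$ of {\em scale} $\tau$ consists of
the $2^\tau$ rounds ending with round $r$. Its {\em size} is its number of key
positions, $W=mD2^\tau$.

For each $j\in J$ choose a set $\T_j$ of $\lfloor s/3\rfloor$ consecutive scales with
\[
2^{(j-2/3)s}\le W\le2^{(j-1/3)s},
\]
and let $\T$ be the union of these sets. Then $|\T|=\Theta(\lambda)$, and
$\sqrt n\le W\le n\sigma^{-1/4}$ for all scales in $\T$. In an epoch of scale
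$\tau\in\T_j$, the {\em key} $x_p$ of a key position $p$ is the string of length $j$
ending at $p$.

\paragraph{Typical epochs.}
Such an epoch is {\em typical} if no string of length $j-1$ immediately precedes
more than $2W/2^{(j-1)s}$ of its key positions. Key positions with a given offset lie
in different pieces, so their contexts are independent. For each offset and string
the expected count is at least $2^{s/3}/D$. By the Chernoff bound, an epoch is
typical with probability at least $1-n^{-3}$.

Typicality lets us treat overlapping keys much like independent ones. For
$Q\subseteq\Sigma^j$, let $\pi_p(Q)$ be the fraction of symbols that complete the
$j-1$ symbols before $p$ to a string of $Q$. If the epoch is typical and $Q$ has
density $\delta$, then
\begin{equation}
\label{eq-sum}
\textstyle\sum_p\pi_p(Q)\le2W\delta .
\end{equation}
Now suppose that each set $Q_p$ is determined by the text before $p$, and that
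$\bigcup_pQ_p$ always has density at most $\delta$. By Lemma~\ref{lem-tail},
\begin{equation}
\label{eq-hit}
\Pr[\,\mbox{the epoch is typical and $x_p\in Q_p$ for at least $k$ positions $p$}\,]
\le(2eW\delta/k)^k .
\end{equation}
This holds conditionally on the random string and on the text before the epoch.

\paragraph{Footprints.}
Consider $E=E(\tau,r)$ with $\tau\in\T_j$ and $r<R$. Let $M$ be the memory at the
start of $E$. A {\em hint} is a list of at most $W/L^{10}$ cells together with
contents for them. There are at most $2^{W/L^8}$ hints.

Fix a hint and a string $x\in\Sigma^j$. The {\em simulated run} on $x$ starts from
$M$ overwritten by the hint. It gives the parser $x$ as the length-$j$ query piece
of round $r+1$, followed by the first symbol of the next marker. It is cut off after
$q$ probes. The {\em footprint} $\varphi(x)$ is the set of cells that it probes and
that the hint does not list. Let $\theta(c)$ be the density of
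$\{x:c\in\varphi(x)\}$. Then $\sum_c\theta(c)\le q$. For a fixed hint, none of these
objects depends on the text inside $E$.

\paragraph{Special cells.}
Let $g_0=\lceil20\log L\rceil$ and $\G=\{g_02^i:i\ge0,\ g_02^i\le s\}$, so that
$|\G|\le\log L$. For $g\in\G$, a cell $c$ is {\em $g$-cold} if
\[
2^{-2g}<W\theta(c)\le2^{-g}.
\]
There are at most $qW2^{2g}$ such cells. The {\em owner} of a cell is the first key
position $p$ of $E$ whose footprint $\varphi(x_p)$ contains it, if there is one.

A set of cells is {\em $g$-special} for $E$ if they are all probed during $E$ and,
for some hint, they are all $g$-cold and have distinct owners. Such a set has at
most $W$ cells, and its subsets are $g$-special too. Let $a_g(E)$ be the largest size
of a $g$-special set. The cells written by a sparse hash table for strings of length
$j$ are the basic example.

\subsection{The cost of one scale}

\begin{lemma}
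\label{lem-many}
Choose $\tau\in\T$ and an integer $r\in[R/2,R)$ uniformly, and let $E=E(\tau,r)$.
With probability at least $1/2$ we have $\sum_{g\in\G}a_g(E)\ge W/3$.
\end{lemma}
\begin{proof}
Let $\tau\in\T_j$, and let $M^*$ be the actual memory just before the length-$j$
query piece of round $r+1$. The {\em true run} on $x$ is defined like the simulated
run, except that it starts from $M^*$ and is not cut off. Let $\theta^*(c)$ be the
fraction of strings $x$ whose true run visits $c$ within its first $q$ probes. Call
$c$ {\em warm} if $L^{-22}<W\theta^*(c)\le L^{12}$. We first establish four events.

\smallskip\noindent(a) {\em The epoch is typical, at most $LW$ probes are made in it,
and at most $L^2$ are made in round $r+1$.} The expected numbers of probes are
$O(tW)$ and $O(tmD)=O(L)$. So (a) fails with probability $o(1)$.

\smallskip\noindent(b) {\em At most a $1/100$ fraction of the true runs make more
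than $q$ probes.} The actual query piece is uniform and independent of $M^*$. On
average over $r$ and $j$, its run makes $O(tn/(mR))=O(tD)$ probes. For large $C_1$,
(b) fails with probability at most $1/10$.

\smallskip\noindent(c) {\em The sum of $\theta^*$ over the warm cells is at most
$1/100$.} The function $\theta^*$ is the same for all $\tau\in\T_j$, and a cell is
warm for $O(\log L)$ of these scales. The sum therefore has expectation
$O(q\log L/s)=O(C_1/C_2^2)$. For large $C_2$, (c) fails with probability at most
$1/10$.

\smallskip\noindent(d) {\em For all but $W/10$ key positions $p$, the true run on
$x_p$ outputs $p-j+1$.} Replace the query piece by $x_p$. The correct output is
$p-j+1$ unless the exception in Lemma~\ref{lem-phrase} applies, or $x_p$ recurs
between $p$ and the query piece. The string $x_p$ ends at any given position other
than $p$ with probability at most $2^{-js}$, and $p$ is not the end of a piece. So
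the two exceptions have probability $O(n/b+W)2^{-js}=o(1)$. The parser errs with
probability at most $1/200$. By Markov's inequality, (d) fails with probability at
most $1/10$.

\smallskip
Next, for any hint, let $G$ be the set of strings $x$ whose simulated run finishes
within $q$ probes and which have $W\theta(c)\le2^{-g_0}$ for all $c\in\varphi(x)$.
Fix a hint for which $G$ has density at least $0.97$. Except with probability
$2^{-\Omega(W)}$, the following hold if $E$ is typical.
\begin{enumerate}
\item[(i)] At most $W/4$ keys lie outside $G$. This is (\ref{eq-hit}), since
$8e\cdot0.03<1$.
\item[(ii)] For at most $W/10$ positions $p$ does the simulated run on $x_p$ output
$p-j+1$. Indeed, each string has at most one output, so the conditional
probabilities of these events sum to at most $2^{(j-1)s}=o(W)$. Apply
Lemma~\ref{lem-tail}.
\item[(iii)] At most $W/10$ keys have in their footprint a cell with
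$W\theta(c)\le2^{-g_0}$ that also lies in the footprint of an earlier key. This is
(\ref{eq-hit}) with $\delta=q2^{-g_0}=o(1)$.
\end{enumerate}
By a union bound, with probability at least $1/2$ the events (a)--(d) hold, and
(i)--(iii) hold for all such hints at once. Assume that this is so.

We now choose the hint. It lists, with their contents in $M^*$, the cells with
$W\theta^*(c)>L^{12}$ and the cells probed in round $r+1$ before the query piece.
These number at most $qW/L^{12}+L^2\le W/L^{10}$. The starting memories of the true
and simulated runs then differ only in unlisted cells that were probed during $E$.

To bound the density of $G$, discard every $x$ whose true run makes more than $q$
probes or visits a cell of one of the following kinds:
\begin{itemize}
\item a warm cell;
\item a cell probed during $E$ with $W\theta^*(c)\le L^{-22}$;
\item a cell with $\theta(c)>L^2\theta^*(c)/2$.
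\end{itemize}
The discarded fraction is at most $0.02+L^{-21}+2q/L^2\le0.03$. For the remaining
strings the two runs coincide, and every cell of the footprint has
$W\theta(c)\le L^{-20}/2\le2^{-g_0}$. So $G$ has density at least $0.97$.

At least $W/3$ key positions $p$ avoid the exceptions in (d) and (i)--(iii). For
each of them the simulated run on $x_p$ finishes, but does not give the output of the
true run. Hence $\varphi(x_p)$ contains a cell $c_p$ that was probed during $E$. By
(i) and (iii), its owner is $p$. Finally
$2^{-s}\le W2^{-js}\le W\theta(c_p)\le2^{-g_0}$, so $c_p$ is $g$-cold for some
$g\in\G$. \qed
\end{proof}

\subsection{Sharing probes between scales}

Fix $g\in\G$ and scales $\tau_1<\cdots<\tau_k$ in $\T$ such that $k\le K$,
consecutive scales differ by at least $2g$, and $\tau_k-\tau_1\le2gK$. Let $E^*$ be an
epoch of scale $\tau_k$ and size $W^*$, and cut it into epochs of each of these
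scales. We call those of scale $\tau_1$ {\em windows} and write $W$ for their size.
We call the others, including $E^*$, {\em upper epochs}.

Choose a $g$-special set for every window and every upper epoch, with a hint that
witnesses it. The choices may depend on the whole text. A probe is {\em special} for
an epoch if it is the first probe in that epoch to a cell of the chosen set. It is
{\em shared} if it is special both for a window and for an upper epoch.

Let $T$ be the number of probes in $E^*$. Let $\rho$ be the number of them for which
the previous probe to the same cell lies in an earlier window of $E^*$. These are
the lookups mentioned at the start of the section.

\begin{lemma}
\label{lem-share}
The expected number of shared probes is
$O\big(K\,\Ex[\rho]+K(W^*+\Ex[T])/L\big)$.
\end{lemma}
\begin{proof}
Fix the random string and the text before $E^*$. There are at most $W^*$ shared
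probes, so we can ignore events of probability $O(1/n)$, such as the event that some
epoch is not typical. We can also ignore outcomes with $T>LW^*$. Epochs that make
more than $L$ probes per key position have at most $KT/L$ special probes in all, and
we set these probes aside.

For each remaining shared probe, fix an upper epoch $E'$ for which it is special, and
let $p$ be the owner of its cell in $E'$. The pair $(E',p)$ determines the probe. Call
the probe {\em late} if $p$ precedes the window of the probe, and {\em early}
otherwise.

\paragraph{Early probes.}
Fix an upper epoch $E'$ of size $W'$. Fix hints for it and for its windows, which
can be done in at most $2^{2W'/L^8}$ ways. For a window $E$ in $E'$, let $N(E)$ consist
of the cells that are $g$-cold for $E$ and the cells probed in $E'$ before $E$. If
there are more than $LW'$ of the latter, let $N(E)$ be empty instead. This set is
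determined by the text before $E$, and $|N(E)|\le qW2^{2g}+LW'\le2LW'$.

If $(E',p)$ belongs to an early probe and $p$ lies in window $E$, then the cell of the
probe is in $N(E)$. So the footprint of $x_p$ in $E'$ contains a cell of $N(E)$ that is
$g$-cold for $E'$. The strings with this property have density at most $2L2^{-g}$.
Apply Lemma~\ref{lem-tail} to the key positions of each offset separately, revealing
one piece at a time. The probability that $W'/L$ key positions have the property is
at most
\[
D\,(2eL^22^{-g})^{W'/(LD)}\le2^{-W'/L^2}.
\]
This survives a union bound over hints and upper epochs. Hence there are at most
$KW^*/L$ early probes, except with probability $O(1/n)$.

\paragraph{Links.}
We turn to late probes. Fix hints for all upper epochs. There are at most
$2^{W^*/L^7}$ choices, and we take a union bound over them at the end.

At a window $E$, a cell $c$ is {\em linked} to a key position $p$ before $E$ if, in
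some upper epoch containing $E$, the cell $c$ is $g$-cold and is owned by $p$. The
links at $E$ are determined by the text before $E$. A cell is linked to at most $K$
positions, and a position to at most $Kq\le L$ cells. The cell of a late probe with
pair $(E',p)$ is linked to $p$.

The idea is as follows. If a window can reach many linked cells with few lookups,
then replaying it on other inputs reveals many more linked cells from a short
description. A random text is very unlikely to have such a description.

\paragraph{Rich inputs.}
An {\em input} for a window is a choice of all its pieces. Let $\Xi$ be the set of
inputs. We will maintain a set of {\em marked} key positions, initially empty.

At a window $E$, let $P$ be the set of cells probed in $E^*$ before $E$. For
$F\subseteq P$ put
\[
h(F)=\lceil W/L\rceil+30K|F| .
\]
An input is {\em $F$-rich} if the following hold when it is used for $E$ after the
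actual preceding text:
\begin{itemize}
\item the window is typical and makes at most $LW$ probes;
\item the cells of $P$ that it probes are exactly those of $F$;
\item it has a $g$-special set of $2h(F)$ cells that can be matched, along links, to
distinct unmarked positions.
\end{itemize}

\paragraph{The marking procedure.}
The procedure has its own random bits. It visits the windows in order, sees only the
text before the current window, and stops if $|P|>LW^*$. As long as there is an $F$
for which the $F$-rich inputs form a fraction at least $2^{-gh(F)/10}$ of $\Xi$, it
performs a {\em stage} with this $F$. When there is no such $F$, it moves on.

In a stage, write $h=h(F)$, so that $W/L\le h\le W$. Richness refers to the marks at
the start of the stage. The stage records a {\em header}, consisting of the window,
the set $F$, and the contents of $F$ at the start of the window. It then repeats the
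following step $L^4$ times.

Let $Y$ be the set of cells linked to positions marked in this stage, so that
$|Y|\le L^5W$. Choose uniformly an $F$-rich input that has no $g$-special set of $h$
cells inside $Y$. At least $h$ of its $2h$ matched cells lie outside $Y$, so their
positions are still unmarked. Mark $h$ of these positions. Record the input, and the
ordinal numbers of $h$ probes that it makes to the corresponding cells.

There are many inputs to choose from. By (\ref{eq-hit}) and a union bound over the
window's hints, the fraction of inputs that are typical and have a $g$-special set of
$h$ cells inside $Y$ is at most
\[
2^{W/L^8}(2eWL^52^{-g}/h)^h\le(4eL^62^{-g})^h\le2^{-gh/2}.
\]
The choice is therefore among at least $2^{-gh/5}|\Xi|$ inputs.

\paragraph{Few positions are marked.}
Call the complete record a {\em transcript}. Each recorded input can be replayed from
the transcript alone: start from the memory at the beginning of $E^*$, and overwrite
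$F$ with its recorded contents. So a transcript that marks $y$ positions determines
$y$ cells, each tagged with a window, without reference to the text in $E^*$.

Fix such a transcript. Call a key position $p$ {\em hit} if, for some upper epoch $E'$
containing $p$, the footprint of $x_p$ in $E'$ contains a cell that is $g$-cold for
$E'$ and is tagged with a window of $E'$. If the procedure produces the transcript,
then at least $y$ positions are hit. Suppose that all upper epochs are typical. Then
by (\ref{eq-sum}), applied to each of them, the conditional probabilities of being
hit sum to at most $2Ky2^{-g}$. By Lemma~\ref{lem-tail}, the probability over the text
that all upper epochs are typical and $y$ positions are hit is at most
$(2eK2^{-g})^y$.

On the other hand, for any fixed text, a step chooses any particular input with
probability at most $2^{gh/5}/|\Xi|$. The probability of producing the transcript,
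with all upper epochs typical, is thus at most the product over its steps of
$(2eK2^{-4g/5})^h/|\Xi|$.

We sum this over transcripts. A step has at most
$|\Xi|\binom{\lfloor LW\rfloor}{h}\le|\Xi|(eL^2)^h$ possible records, and so contributes
at most $(2e^2KL^22^{-4g/5})^h\le2^{-3h}$. A stage with a given header thus
contributes at most $2^{-3y'}$, where $y'=L^4h\ge L^3W$ is the number of positions
that it marks. There are at most $2^{L^3W}$ headers, so the sum of $2^{-2y'}$ over all
headers is at most $1/2$. Summing over the number of stages, we get
\[
\Pr[\,\mbox{all upper epochs are typical and at least $W^*/L$ positions are marked}\,]
\le2^{-W^*/L}.
\]

\paragraph{Few windows are exceptional.}
When the procedure moves on from a window, the actual input of that window is still
uniform. With respect to the current marks, the probability that it is $F$-rich for
some $F$ is at most
\[
\sum_{F\subseteq P}2^{-gh(F)/10}\le2^{-gW/(10L)}\,(1+2^{-3gK})^{|P|}\le2^{-W/L}.
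\]
Here we used $|P|\le LW^*\le LW2^{2gK}$, which gives $2^{-3gK}|P|\le W/L$.

Call a key of the window {\em repeating} if its footprint contains a $g$-cold cell
that is linked to the same position as some cell in the footprint of an earlier key
of the window. Footprints and coldness here refer to the window. Apply (\ref{eq-hit})
with $\delta=K^2q^22^{-g}\le L^22^{-g}$. The probability that the window is typical and
has $W/L$ repeating keys under some hint is at most
$2^{W/L^8}(2eL^32^{-g})^{W/L}\le2^{-W/L}$.

Call the window {\em exceptional} if one of these two events occurs. By
Lemma~\ref{lem-tail}, the probability that a $1/L$ fraction of the windows are
exceptional is at most $(2eL2^{-W/L})^{W^*/(LW)}\le2^{-W^*/(2L^2)}$.

\paragraph{Counting late probes.}
The last two bounds survive the union bound over the hints of the upper epochs. So
we may assume that, for the hints actually chosen, fewer than $W^*/L$ positions are
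marked and less than a $1/L$ fraction of the windows are exceptional. Then at most
$KW^*/L$ late probes have a pair $(E',p)$ with $p$ marked, and at most $W^*/L$ lie in
exceptional windows.

Consider the remaining late probes of one window. Their cells form a $g$-special set
for it. Remove the at most $W/L$ cells whose owner in the window has a repeating key.
The probes that are left have distinct unmarked positions $p$. Let $F$ be the set of
cells of $P$ that the window probes. Its input is not $F$-rich, so fewer than $2h(F)$
probes are left. The sizes $|F|$ sum to $\rho$ over all windows. These late probes
therefore number $O(W^*/L+K\rho)$ in total. \qed
\end{proof}

\subsection{Putting the scales together}

By Lemma~\ref{lem-many} there is a $g\in\G$ with $\Ex[a_g(E)/W]\ge1/(6\log L)$ for
random $\tau$ and $r$. Fix this $g$. Choose $r\in[R/2,R)$ uniformly, let
$E^+=E(\max\T,r)$, and let $W^+$ be its size. The expected number of probes in $E^+$
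is $O(tW^+)$.

Cut $E^+$ dyadically into epochs of all smaller scales. For $\tau\in\T$, choose a
largest $g$-special set in each epoch of scale $\tau$, and let $S_\tau$ be the set of
probes that are special for these epochs. The last round of each of them is $r$ minus
a fixed offset of $O(R\sigma^{-1/4})$, so its distribution is within total variation
distance $O(\sigma^{-1/4})$ of that of $r$. Hence $\Ex|S_\tau|\ge W^+/(7\log L)$ on
average over $\tau\in\T$.

Now choose an integer $\tau_0$ uniformly from $[\min\T-2gK,\ \max\T]$, an interval of
length $\Theta(\lambda)$. Let
\[
\T'=\T\cap\{\tau_0+2gi:1\le i\le K\}.
\]
Each scale of $\T$ lies in $\T'$ with probability $\Theta(K/\lambda)$. Therefore
$\Ex\sum_{\tau\in\T'}|S_\tau|=\Omega(KW^+/\log L)$.

Define the {\em span} of a probe as the least scale at which it lies in the same
dyadic epoch as the previous probe to its cell, or as infinity if there is no such
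scale. Since $g\le s$, a given span lies in $(\tau_0,\tau_0+2gK]$ with probability
$O(Ks/\lambda)$. So the expected number of probes with such a span is
$O(tW^+Ks/\lambda)$.

Charge each probe to the largest $\tau\in\T'$ with the probe in $S_\tau$. Then
$\sum_{\tau\in\T'}|S_\tau|$ is at most the number of probes in $E^+$ plus
\[
\sum_{\tau\in\T'}\Big|S_\tau\cap\bigcup_{\tau'\in\T',\ \tau'>\tau}S_{\tau'}\Big| .
\]
We bound the term for $\tau<\max\T'$ by Lemma~\ref{lem-share}, using the scales of
$\T'$ from $\tau$ upwards, in each epoch of scale $\max\T'$. Every probe counted by
$\rho$ has its span in $(\tau_0,\tau_0+2gK]$. Taking expectations and dividing by
$W^+$, we obtain
\[
\frac{K}{\log L}=O\Big(t+t\,\frac{K^3s}{\lambda}+t\,\frac{K^2}{L}\Big),
\]
where the implied constant does not depend on $C_3$ or $\gamma$. We have $K^2/L=o(1)$,
and by (\ref{eq-assume}) we have $K^3s/\lambda\le1$ when $\gamma$ is small enough. The
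right side is then $O(t)$, while the left side is at least $C_3t$. This is a
contradiction for large $C_3$, and we have proved the following.

\begin{theorem}
\label{thm-online}
Every online parser for the rightmost LZ77 parsing of strings of length $n$ over an
alphabet of size $\sigma\le n$ has cost
\[
t=\Omega\!\left(\frac{1}{\log\log n}
\Big(\frac{\log\sigma}{\sqrt{\log n}}\Big)^{2/7}\right).
\]
In particular, for $\sigma=n^{\Omega(1)}$ it makes
$\Omega(n\log^{1/7}n/\log\log n)$ probes in expectation on some input.
\end{theorem}

\section{Offline Parsing and Range Emptiness}
\label{sec-offline}

An offline algorithm can read its whole input with $n$ probes, so counting probes
gives nothing here. We work on the word RAM and use reductions. In this section the
alphabet of a string of length $n$ is $[1..n]$.

\subsection{Two-sided prefix queries}

We are given a sequence of {\em items} $(u_i,v_i)$, where $u_i$ and $v_i$ are strings
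of length $D$ over a polynomial integer alphabet. A pair $(u,v)$ {\em matches} item
$i$ if $u$ is a prefix of $u_i$ and $v$ is a prefix of $v_i$. A query consists of a
pair and an interval $[a,b]$. It asks whether the pair matches some item with index
in $[a,b]$.

\begin{lemma}
\label{lem-prefix}
A batch of $Q$ queries on $N$ items can be answered in $O(n)$ time plus the time for
one rightmost parsing of a string of length $n=O(ND+QD^3)$.
\end{lemma}
\begin{proof}
As in the reduction from string nesting in~\cite{KK25}, write a pair $(u,v)$ as the
reverse of $u$, then a special symbol, then $v$. Call this string an {\em entry}. One
entry occurs in another exactly when both of its components are prefixes of those of
the other.

The string begins with the entries of all query pairs, and then lists the entries of
the items in order. After item $b$ we insert a {\em group} for each query whose
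interval ends at $b$. The group for $(u,v)$ lists all pairs $(u',v')$ of a prefix of
$u$ and a prefix of $v$, by nondecreasing total length. Every entry in the string is
followed by a separator used nowhere else. We rename the symbols into $[1..n]$ by
radix sorting.

Each entry of a group occurs at the beginning of the string and lies between two new
symbols, so it is a phrase. From left to right, we compute for each such entry the
last preceding item that it matches. Its rightmost source lies inside a single
earlier entry. That entry is not in the same group, because of the order within
groups. There are three cases.
\begin{itemize}
\item The source lies in an item. This item is the answer.
\item The source lies in the initial list. Then no preceding item matches.
\item The source lies in an earlier group. Groups are closed under taking prefixes,
so that group contains the same pair. No matching item lies in between, and we copy
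the answer from there.
\end{itemize}
With a table from positions to entries, each case takes constant time. A query is
answered by comparing the index found for its own pair with $a$. \qed
\end{proof}

\subsection{Range emptiness}

Suppose that we are given $N$ points and at most $N/2^{\sqrt{\log N}}$ axis-parallel
boxes, with integer coordinates in $[0,N)$. We want to find the boxes that contain no
point.

In three dimensions, sort the points by their third coordinate. Write each of the
other two coordinates as $D=O(\sqrt{\log N})$ digits of
$\beta=\lceil\sqrt{\log N}/4\rceil$ bits. This turns the points into items. An
interval of integers is a union of $O(D2^\beta)$ sets, each given by a prefix of
digits. So a box becomes $O(D^22^{2\beta})$ queries. In total $QD^3=O(N)$, and
Lemma~\ref{lem-prefix} needs a string of length $O(N\sqrt{\log N})$.

In two dimensions, length $O(N\log^{1/4}N)$ is enough. We split the instance into
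many small ones, and let a single item represent points from $\Theta(\log^{1/4}N)$ of
them. Appendix~\ref{app-2d} gives the details. Together the two reductions prove the
following.

\begin{theorem}
\label{thm-offline}
Suppose that the rightmost parsing of strings of length $n$ over $[1..n]$ can be
computed in $O(n\log^\alpha n)$ expected time, for a constant $\alpha\ge0$. Then, given
$N$ points and at most $N/2^{\sqrt{\log N}}$ boxes with coordinates in $[0,N)$, the
empty boxes can be found in $O(N\log^{1/4+\alpha}N)$ expected time in two dimensions,
and in $O(N\log^{1/2+\alpha}N)$ expected time in three.
\end{theorem}

For comparison, the method of Chan and P\u{a}tra\c{s}cu~\cite{CP10} solves the planar
problem in $O(N\sqrt{\log N})$ time. Hashing all $(D+1)^2$ prefix pairs of every item
solves the three-dimensional problem in $O(N\log N)$ time. We know of no smaller
exponent for either problem. Assuming that these instances are hard is, however,
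stronger than assuming hardness for $N$ boxes.

\section{Conclusions and Open Problems}
\label{sec-conclusion}

Requiring the most recent source makes online LZ77 parsing superlinear, and a
linear-time offline parser would speed up range searching by a power of $\log n$.
Three questions remain. What is the right exponent for online parsing? Does a
superlinear bound still hold if the parser may delay each output by a polynomial
number of symbols? Can offline hardness be based on range emptiness with equally many
points and boxes, or on dictionary matching as formulated in~\cite{KK25}?

\begin{thebibliography}{99}

\bibitem{ALU02} Amir, A., Landau, G.M., Ukkonen, E.: Online timestamped text
indexing. Inf. Process. Lett. 82(5) (2002)

\bibitem{BP16} Belazzougui, D., Puglisi, S.J.: Range predecessor and Lempel-Ziv
parsing. In: SODA (2016). arXiv:1507.07080

\bibitem{CP10} Chan, T.M., P\u{a}tra\c{s}cu, M.: Counting inversions, offline
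orthogonal range counting, and related problems. In: SODA (2010)

\bibitem{EFP23} Ellert, J., Fischer, J., Pedersen, M.R.: New advances in rightmost
Lempel-Ziv. In: SPIRE (2023)

\bibitem{FNV13} Ferragina, P., Nitto, I., Venturini, R.: On the bit-complexity of
Lempel-Ziv compression. SIAM J. Comput. 42(4) (2013)

\bibitem{IP12} Iacono, J., P\u{a}tra\c{s}cu, M.: Using hashing to solve the dictionary
problem (in external memory). In: SODA (2012). arXiv:1104.2799

\bibitem{KK25} Kempa, D., Kociumaka, T.: On the hardness hierarchy for the
$O(n\sqrt{\log n})$ complexity in the word RAM. In: STOC (2025). arXiv:2503.21049

\bibitem{Lar12} Larsen, K.G.: The cell probe complexity of dynamic range counting.
In: STOC (2012)

\bibitem{L14} Larsson, N.J.: Most recent match queries in on-line suffix trees.
In: CPM (2014)

\bibitem{MNSW98} Miltersen, P.B., Nisan, N., Safra, S., Wigderson, A.: On data
structures and asymmetric communication complexity. J. Comput. Syst. Sci. 57(1) (1998)

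\bibitem{PTW10} Panigrahy, R., Talwar, K., Wieder, U.: Lower bounds on near neighbor
search via metric expansion. In: FOCS (2010)

\bibitem{PD06} P\u{a}tra\c{s}cu, M., Demaine, E.D.: Logarithmic lower bounds in the
cell-probe model. SIAM J. Comput. 35(4) (2006)

\bibitem{SMI24} Sumiyoshi, W., Mieno, T., Inenaga, S.: Faster and simpler
online/sliding rightmost Lempel-Ziv factorizations. arXiv:2408.03008 (2024)

\bibitem{U95} Ukkonen, E.: On-line construction of suffix trees. Algorithmica 14(3)
(1995)

\bibitem{VZ10} Verbin, E., Zhang, Q.: The limits of buffering: a tight lower bound
for dynamic membership in the external memory model. In: STOC (2010)

\bibitem{ZL77} Ziv, J., Lempel, A.: A universal algorithm for sequential data
compression. IEEE Trans. Inf. Theory 23(3) (1977)

\end{thebibliography}

\appendix

\section{The planar reduction}
\label{app-2d}

Let $D=\lceil\log^{1/4}N\rceil$, $\beta=\lceil\sqrt{\log N}/8\rceil$ and
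$Z=2^{D\beta}$. In $O(ND)$ expected time we reduce the planar problem to two-sided
prefix queries on $O(N)$ items with strings of length $D$. There are so few rectangles
that spending $2^\beta\log^{O(1)}N$ time on each costs $O(N)$ in total.

\subsection{Splitting into blocks}

This step is the usual decomposition by a range tree of large degree, as
in~\cite{CP10}. Write the $y$-coordinates with $O(D)$ digits in base $Z$. For each
digit position $i$, radix sort the points by their first $i-1$ digits and then by $x$,
and list their $i$th digits in this order. Concatenating these lists gives a sequence
$A$ of $O(ND)$ values in $[0,Z)$.

The $y$-range of a rectangle is a union of $O(D)$ sets, each given by a prefix and a
range for the next digit. By binary search, the rectangle thus becomes $O(D)$
{\em tests}. Each test asks whether an interval of $A$ contains a value in a given
range.

Pad $A$ and cut it into {\em blocks} of $Z$ elements. For every block boundary and
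every threshold, count the preceding elements that are below the threshold. This table
takes $O(|A|)$ time to build, and it handles the whole blocks in any test. What
remains of each test is at most two tests inside single blocks.

Replace the elements of each block by their ranks in it, breaking ties by position.
The table converts ranges of values to ranges of ranks. Every block is now a
permutation of $[0,Z)$.

\subsection{Overlaying the blocks}

A {\em stream} is a concatenation of blocks, each of which may be rotated cyclically.
Let $Z'=Z+\lceil Z/D\rceil$. We arrange the blocks in trees of streams, of depth $D$
and degree $Z^2$. A stream at depth $a$ has $(ZZ')^{D-a}$ blocks. The children of a
stream are embedded in it as disjoint subsequences, with each element mapped to an
equal element.

The root takes any unused blocks. To give each child of a stream one more block, take
$Z^2$ unused blocks and rotate them independently and uniformly. For a position $i$
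and a value $v$, the number of these blocks that have $v$ at position $i$ has mean $Z$.
By the Chernoff bound, all these numbers are at most $Z'$, except with probability
$Z^2e^{-Z/(3D^2)}=o(1)$. We check this in linear time and repeat on failure.

Now split the next $ZZ'$ blocks of the parent into $Z$ consecutive segments of $Z'$
blocks. Each segment contains every value $Z'$ times. So, by bucketing, we can map the
$i$th elements of the new blocks to distinct equal elements of the $i$th segment. This
preserves the order within every child. The expected time is linear in the number of
elements placed.

A root has $H=Z(ZZ')^D=N^{1/4+o(1)}$ elements. The streams at depth $a$ have
$H(Z/Z')^a\ge e^{-2}H$ elements in total, so a tree holds $\Theta(DH)$ elements. We
build trees until all blocks are placed, filling the last one with dummy permutations.
The concatenated roots then have $O(|A|/D+H)=O(N)$ elements.

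Each of these elements becomes an item $(u_i,v_i)$. The string $u_i$ is its value,
written as $D$ digits of $\beta$ bits. The string $v_i$ lists the child numbers on the
path to the deepest stream that uses the element, padded with blanks to length $D$.

Consider a test inside a block of some stream, and let $v$ be the path to that stream.
After rotation, the interval of the test is a union of at most two intervals of the
stream. Map the ends of each of them to the root. Among the items between these ends,
those whose second string starts with $v$ are exactly the elements of the stream's
interval. The range of values is a union of $O(D2^\beta)$ sets given by prefixes $u$.
So the test becomes $O(D2^\beta)$ two-sided prefix queries.

The total number $Q$ of queries satisfies $QD^3=O(N)$. Lemma~\ref{lem-prefix} answers
them with one rightmost parsing of a string of length $O(ND)=O(N\log^{1/4}N)$, as
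required.

\end{document}
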